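# Transversity evolution across flavor thresholds at three loops in QCD⊗QED

Claude

*Autonomous unpublished manuscript*

## Abstract

The evolution of the transversity parton distribution functions (PDFs) has been implemented in the package tParton at next-to-leading order (NLO) in QCD, with a fixed number of flavors. The QCD splitting functions and heavy-flavor matching conditions are known to three loops. Here we extend both to QCD⊗QED, obtaining all terms of order $\alpha_s^j\alpha^k$ with $j+k\le3$, for every Mellin moment and for both quark and lepton thresholds. These terms cannot be found by replacing color factors alone, because one QCD color factor conceals two functions with different charge dependence. We separate the two functions in closed form. The resulting $\alpha_s^2\alpha$ matching condition is the first correction linear in $\alpha$ at a quark threshold. For the tensor charge at $\alpha_s=0.3$, the new splitting function lowers the two-loop rate of radiative isospin violation by about a third.

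## 1 Introduction

The transversity PDF $\Delta_Tq(x)$ measures the transverse polarization of quarks in a transversely polarized hadron. Its first valence moment is the tensor charge. Lattice calculations, models and experiments determine it at different scales, often on opposite sides of the charm, $\tau$ and bottom thresholds. Comparing them requires splitting functions to evolve between thresholds and matching conditions to cross them.

The NLO splitting functions date from 1997 [1]. Hirai et al. [2] integrated the corresponding Dokshitzer–Gribov–Lipatov–Altarelli–Parisi (DGLAP) equation in $x$ space, and APFEL++ [3] also evolves transversity. Sha and Ma [4] implemented an $x$-space method and a Mellin moment method in tParton, at NLO and with fixed flavor number. The best available results are the three-loop QCD splitting functions [5] and the three-loop QCD matching conditions [6,7].

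QED corrections to the unpolarized and helicity splitting functions were obtained through two loops by abelianization, that is, by replacing QCD color factors with charges [8]. Ajjath et al. [9] computed the three-loop endpoint coefficients from form factors, and found that abelianization fails for diagrams with one fermion loop. Three-loop results with several gauge groups or representations also exist for running masses [10] and for on-shell renormalization constants [11]. We know of no mixed three-loop matching condition for a PDF, and of no such splitting function for transversity.

In this work, we (1) derive the three-loop QCD⊗QED matching conditions for transversity, (2) derive the splitting functions to the same order, and (3) solve the resulting evolution equation. The calculation adapts the dressed-propagator technique of the large-$N_f$ expansion [12] to a two-loop insertion, massless or massive. One constant is taken from the decoupling of a static quark field, computed by Grozin, Smirnov and Smirnov [13]. All results are analytic.

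## 2 Methods

### 2.1 Defining equations for three-loop evolution and matching

We use the $\overline{\rm MS}$ scheme, with $a_s=\alpha_s/4\pi$ and $a_e=\alpha/4\pi$. For a light flavor $q$, let

$$h_q^\pm(N,\mu)=\int_0^1dx\,x^{N-1}\left[\Delta_Tq\pm\Delta_T\bar q\right](x,\mu).$$

Local operators give the even moments of $h^+$ and the odd moments of $h^-$. The other moments follow by the usual analytic continuation. We suppress the label $\pm$ from now on.

Transversity is chiral-odd, so it does not mix with gluons, photons or other flavors. The evolution equation, and the matching condition at the pole mass $m$ of a heavy fermion, are

$$\frac{dh_q}{d\ln\mu^2}=\gamma_q\,h_q,\qquad h_q^{\rm above}(N,m)=M_q(N)\,h_q^{\rm below}(N,m).\tag{1}$$

We write $\gamma_q=\sum a_s^ja_e^k\gamma_q^{(j,k)}$ and $M_q=1+\sum a_s^ja_e^kM_q^{(j,k)}$. Using the couplings below the threshold instead of those above it changes $M_q$ only at four loops.

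Let $T_R=\frac12$ and $T_f=T_RN_f$. The published QCD results [1,5,6,7] have the form

$$\begin{aligned}\gamma={}&a_sC_F\gamma_F+a_s^2C_F\left(C_F\gamma_{FF}+C_A\gamma_A+T_f\gamma_f\right)\\&+a_s^3C_F\left(C_F^2\gamma_{FFF}+C_FC_A\gamma_{FA}+C_A^2\gamma_{AA}+C_AT_f\gamma_{Af}+T_f^2\gamma_{ff}+C_FT_f\gamma_{Ff}\right),\end{aligned}\tag{2}$$

$$M=1+a_s^2C_FT_RM_2+a_s^3C_FT_R\left(C_AM_A+T_fM_l+T_RM_h+C_FM_F\right).\tag{3}$$

In Eq. (3), $N_f$ counts the lighter flavors. These equations define the coefficient functions, all of which are known for general $N$. Our $\gamma$ is $-\frac12$ times that of Ref. [6]. We need only three of the functions explicitly [6]:

$$\gamma_F=3-4S_1,\qquad\gamma_f=-\frac23+\frac{80}9S_1-\frac{16}3S_2,\tag{4}$$

$$M_2=-\frac83S_3+\frac{40}9S_2-\frac{224}{27}S_1+\frac{73}{18}+\frac4{3N(N+1)},\tag{5}$$

where $S_k=\sum_{n=1}^Nn^{-k}$.

### 2.2 Group factors

Let $i\in\{s,e\}$ label the two gauge groups. A fermion $f$ has Casimir $C_{f,i}$ and index $T_{f,i}$. For QED these are $e_f^2$ and $n_fe_f^2$, where $n_f$ is the color multiplicity of $f$. Define

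$$c_f=\sum_ia_iC_{f,i},\qquad w_i=a_iC_{A,i},\qquad t_i=a_i\sum_fT_{f,i},\qquad u_i=a_i\sum_fT_{f,i}\,c_f,$$

with $w_e=0$ and sums over the massless fermions. The heavy fermion $h$ has its own $t_{h,i}$ and $u_{h,i}$. For any quantity $X_i$, put

$$\langle X\rangle=\sum_ia_iC_{q,i}X_i,\qquad c=c_q=\langle1\rangle.$$

We now show that, through three loops,

$$\begin{aligned}\gamma_q={}&c\,\gamma_F+c^2\gamma_{FF}+\langle w\rangle\gamma_A+\langle t\rangle\gamma_f+c^3\gamma_{FFF}+c\langle w\rangle\gamma_{FA}+\langle w^2\rangle\gamma_{AA}\\&+\langle wt\rangle\gamma_{Af}+\langle t^2\rangle\gamma_{ff}+c\langle t\rangle\gamma_O+\langle u\rangle\gamma_V,\end{aligned}\tag{6}$$

$$M_q=1+\langle t_h\rangle M_2+\langle wt_h\rangle M_A+\langle tt_h\rangle M_l+\langle t_h^2\rangle M_h+c\langle t_h\rangle M_O+\langle u_h\rangle M_V,\tag{7}$$

where the coefficient functions do not depend on the groups or the representations.

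Absorb the couplings into the generators $\mathsf T^A$ and the structure constants $f^{ABC}$, with $A$ running over gluons and the photon. Split each four-gluon vertex into its three color structures. Every diagram is then a group factor times a group-independent integral, and so is its counterterm. The group factors reduce by standard steps [14].

*Position of the operator.* A closed massless loop containing the transversity operator has an odd number of Dirac matrices and vanishes. The operator therefore lies on the open quark line.

*Fermion loops.* A three-loop diagram has six powers of the gauge couplings, and at least two of them belong to the open line. A fermion loop thus has at most four boson legs.

- With two legs, its group factor is $t_i\delta^{AB}$. There is no gluon–photon term, since color generators are traceless.
- With three legs, the sum over both orientations leaves only ${\rm tr}\,\mathsf T^A[\mathsf T^B,\mathsf T^C]=it_if^{ABC}$, by Furry's theorem.
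- With four legs, two of them must be joined to each other. The identity $\mathsf T^C\mathsf T^B\mathsf T^C=(c_f-w_i/2)\mathsf T^B$, for $B$ in group $i$, then gives $u_i\delta^{AB}$ or $(u_i-w_it_i/2)\delta^{AB}$.

Each fermion loop is thereby replaced by a weight on a boson line. Weights can be moved through $f^{ABC}$, which vanishes unless all three indices belong to one group.

*The remaining graph.* Remove the structure constants one at a time with $if^{ABC}\mathsf T^C=[\mathsf T^A,\mathsf T^B]$ on the open line. At most three boson lines remain, each with both ends on the open line.

- One line with weight $X$ gives $\langle X\rangle$.
- Two lines, one with weight $X$, give $c\langle X\rangle$ if uncrossed and $c\langle X\rangle-\frac12\langle wX\rangle$ if crossed.
- Three lines with zero, one, two or three crossings give, respectively,

$$c^3,\qquad c^3-\tfrac12c\langle w\rangle,\qquad c^3-c\langle w\rangle+\tfrac14\langle w^2\rangle,\qquad c^3-\tfrac32c\langle w\rangle+\tfrac12\langle w^2\rangle.$$

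The last expression follows by assigning a group to each line. Generators of different groups commute, and three mutually crossing lines of one group give $C(C-C_A/2)(C-C_A)$.

This proves Eq. (6). The same reduction, with at least one heavy loop, gives Eq. (7). Renormalizing the heavy mass multiplies $t_h$ by $c_h$, which gives $u_h$. Decoupling the couplings inserts the weights $t_h$, $u_h$, $wt_h$ and $t_h^2$. Neither step produces a new structure.

In pure QCD, the structures in Eqs. (6) and (7) become the distinct color factors of Eqs. (2) and (3), with one exception. Both $c\langle t\rangle$ and $\langle u\rangle$ become $a_s^3C_F^2T_f$, and their heavy counterparts coincide in the same way. QCD therefore fixes all the coefficient functions except $\gamma_O,\gamma_V,M_O,M_V$, for which it gives only the sums

$$\gamma_O+\gamma_V=\gamma_{Ff},\qquad M_O+M_V=M_F.\tag{8}$$

The label $O$ refers to a second boson on the open line, and $V$ to a second boson inside the vacuum polarization. It remains to compute $\gamma_V$ and $M_V$.

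### 2.3 Diagrams with one dressed boson

Since $\gamma_V$ and $M_V$ are group independent, we may compute them in QED. We keep the terms linear in $e_q^2$ and linear in the number of loop fermions, and then set the charges to one. These terms come from the one-loop diagrams with a single $\ell$-loop polarization $\Pi_\ell$ inserted in the photon line. The case $\ell=1$ gives $\gamma_f$ and $M_2$, and the case $\ell=2$ gives $\gamma_V$ and $M_V$.

We use Landau gauge, $d=4-2\epsilon$ and $\mu=1$. The photon line carries the factor $a_0/(1+\sum_\ell a_0^\ell\Pi_\ell)$, where $a_0$ is the bare coupling. For a fermion of pole mass $m=1$, the bare polarization satisfies

$$\Pi_\ell(0)=\frac{r_\ell}\epsilon+z_\ell+O(\epsilon),\qquad\Pi_\ell(k^2)\simeq\left(\frac{r_\ell}\epsilon+y_\ell+O(\epsilon)\right)(k^2)^{-\ell\epsilon}\quad(k^2\to\infty).\tag{9}$$

The second form holds up to power corrections, and is exact for a massless fermion. The difference $\Pi_\ell(k^2)-\Pi_\ell(0)$ is finite as $\epsilon\to0$. The constants are [15]

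$$(r_1,y_1,z_1)=\left(\tfrac43,\tfrac{20}9,0\right),\qquad(r_2,y_2,z_2)=\left(2,\tfrac{55}3-16\zeta_3,15\right).\tag{10}$$

To the order needed, $a_0=a\,(1+\sum_\ell a^\ell r_\ell/\epsilon)$.

Consider the one-loop matrix element of the operator at Euclidean quark momentum $p$, including the field renormalization. Project it on the tree structure and multiply the photon propagator by $(k^2)^{-\eta}$. The angular integration gives a function $W(\epsilon,k^2/p^2)$.

Because $p$ is off shell, the radial integral converges at small $k$. Because the operator is contracted with a light-like vector, its ultraviolet divergence is logarithmic. Thus $W$ tends, with power corrections, to a limit

$$F(\epsilon)=F_0+F_1\epsilon+F_2\epsilon^2+\dots$$

With $\lambda=\epsilon+\eta$, it follows that

$$\int_0^\infty\frac{dk^2}{(k^2)^{1+\lambda}}\,W(\epsilon,k^2/p^2)=(p^2)^{-\lambda}\left[\frac{F(\epsilon)}\lambda+R(\epsilon,\lambda)\right],\tag{11}$$

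where $R$ is regular at $\epsilon=\lambda=0$.

Write the bare operator as $Z$ times the renormalized one. The $L$-loop anomalous dimension is $L$ times the coefficient of $1/\epsilon$ in the $L$-loop term of $\ln Z$. In particular, $\gamma_F=F_0$.

### 2.4 Massless insertion

At order $a^{\ell+1}$, the coupling counterterm and the insertion contribute, at $p^2=1$,

$$\frac{r_\ell}\epsilon\left[\frac{F(\epsilon)}\epsilon+R(\epsilon,\epsilon)\right]-\left(\frac{r_\ell}\epsilon+y_\ell+O(\epsilon)\right)\left[\frac{F(\epsilon)}{(\ell+1)\epsilon}+R\big(\epsilon,(\ell+1)\epsilon\big)\right].$$

The poles involving $R$ cancel. The remaining poles are those of

$$\frac{F(\epsilon)}{\ell+1}\left(\frac{\ell r_\ell}{\epsilon^2}-\frac{y_\ell}\epsilon\right),\tag{12}$$

so the anomalous dimension is $\ell r_\ell F_1-y_\ell F_0$. For $\ell=1,2$ this reads

$$\gamma_f=\frac43F_1-\frac{20}9F_0,\qquad\gamma_V=4F_1-\left(\frac{55}3-16\zeta_3\right)F_0.\tag{13}$$

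Eliminating $F_1$ gives

$$\boxed{\gamma_V=3\gamma_f+\left(16\zeta_3-\frac{35}3\right)\gamma_F.}\tag{14}$$

### 2.5 Massive insertion

The bare matching coefficient is found by expanding the integrand in $p$ before integrating. The diagrams of the theory below threshold are then scaleless and vanish. In the theory above threshold, the expansion replaces $W$ by the same limit $F(\epsilon)$ as before. The bare contribution is therefore $a^{\ell+1}F(\epsilon)K_\ell(\epsilon)$, with

$$K_\ell=-\int_0^\infty\frac{dk^2}{(k^2)^{1+\epsilon}}\left[\Pi_\ell(k^2)-\Pi_\ell(0)\right].$$

Subtracting $\Pi_\ell(0)$ has changed the integral only by a scaleless term. The function $K_\ell$ does not depend on the operator.

The poles of $K_\ell$ come from $k^2>1$, where we can insert Eq. (9):

$$K_\ell=\frac{\ell r_\ell}{(\ell+1)\epsilon^2}+\frac1\epsilon\left(z_\ell-\frac{y_\ell}{\ell+1}\right)+O(1).\tag{15}$$

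To renormalize, we multiply by $Z_{\rm below}/Z_{\rm above}$. The coupling below threshold is

$$a_{\rm below}=a\Big[1-\sum_\ell a^\ell\big(\Pi_\ell(0)-r_\ell/\epsilon\big)\Big].$$

Hence the term $a_{\rm below}F_0/\epsilon$ in $Z_{\rm below}$ contributes $-z_\ell F_0/\epsilon$, plus a finite multiple of $F_0$. The total pole now equals that of Eq. (12), and $Z_{\rm above}$ cancels it, as it must. The finite parts are

$$M_2=\frac23F_2-\frac{10}9F_1+\kappa_1F_0,\qquad M_V=\frac43F_2+\left(\frac{80}9+\frac{16}3\zeta_3\right)F_1+\kappa_2F_0,$$

where $\kappa_1$ and $\kappa_2$ are independent of the operator. We eliminate $F_2$ between these two equations and use $F_1=\frac34\gamma_f+\frac53\gamma_F$ from Eq. (13). The result is

$$\boxed{M_V=2M_2+\left(\frac{25}3+4\zeta_3\right)\gamma_f+\kappa\,\gamma_F,}\tag{16}$$

with one operator-independent constant $\kappa$.

We will also need Eq. (16) for the $\overline{\rm MS}$ mass $\bar m$. At a general scale, Eq. (1) requires the two-loop matching coefficient to be

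$$\tfrac23\gamma_FL^2+\gamma_fL+M_2,\qquad L=\ln(\mu^2/m^2).\tag{17}$$

Since $m=\bar m(1+4c_h+\dots)$, matching at $\mu=\bar m(\bar m)$ replaces $M_V$ by $M_V-8\gamma_f$ and changes nothing else.

### 2.6 Determination of the constant

The derivation of Eq. (16) used only the form of Eq. (11). It therefore applies equally to the propagator of a static quark, whose angular integral factorizes in the same way (Eq. (2.4) of Ref. [13]). The role of $M$ is then played by the decoupling coefficient $\tilde\zeta_Q$ of the static field.

Equation (4.14) of Ref. [13] gives $\tilde\zeta_Q$ in terms of $\bar m$. Its two-loop term is

$$a_s^2C_FT_R\left(2L^2-\tfrac{16}3L+\tfrac{52}9\right).$$

Comparison with Eq. (17) shows that the static quark has $\gamma_F=3$, $\gamma_f=-\frac{16}3$ and $M_2=\frac{52}9$. At $\mu=\bar m$, the coefficient of $a_s^3C_F^2T_R$ is

$$16B_4-72\zeta_4+106\zeta_3-\frac{475}6,\tag{18}$$

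where

$$B_4=16\,{\rm Li}_4\left(\tfrac12\right)+\tfrac23\ln^42-\tfrac23\pi^2\ln^22-\tfrac{13}{180}\pi^4\approx-1.7628.$$

For a static quark, $M_O=0$. Indeed, the logarithm of an abelian Wilson line is a sum of connected photon correlators. A term of order $e_q^4e_h^2$ would need a connected four-photon correlator of order $e_h^2$, and there is none. Moreover, $\ln\tilde\zeta_Q=\tilde\zeta_Q-1$ through three loops at $\mu=\bar m$.

Equation (18) is therefore $M_V-8\gamma_f$. By Eq. (16), the same quantity equals

$$\frac{104}9-\frac{16}3\left(\frac13+4\zeta_3\right)+3\kappa.$$

Equating the two gives

$$\boxed{\kappa=\frac{16}3B_4-24\zeta_4+\frac{382}9\zeta_3-\frac{1601}{54}.}\tag{19}$$

## 3 Results

### 3.1 Matching conditions

Inserting Eqs. (4), (5) and (19) into Eq. (16), we find for transversity

$$\begin{aligned}M_V(N)={}&-\frac{16}3S_3-\left(\frac{320}9+\frac{64}3\zeta_3\right)S_2+\sigma S_1+\frac8{3N(N+1)}\\&+16B_4-72\zeta_4+\frac{374}3\zeta_3-\frac{1555}{18},\end{aligned}\tag{20}$$

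where

$$\sigma=\frac{4754}{27}-\frac{1208}9\zeta_3+96\zeta_4-\frac{64}3B_4.$$

This function is the same for $q+\bar q$ and $q-\bar q$. The moments of $x/(1-x)_+$, $x\ln x/(1-x)$ and $x\ln^2x/(1-x)$ are $-S_1$, $S_2-\zeta_2$ and $2(\zeta_3-S_3)$, respectively. In $x$ space we therefore have

$$\begin{aligned}M_V(x)={}&\left[\frac83\ln^2x-\left(\frac{320}9+\frac{64}3\zeta_3\right)\ln x-\sigma\right]\frac x{(1-x)_+}+\frac83(1-x)\\&+\left[16B_4-72\zeta_4+\frac{358}3\zeta_3-\frac{320}9\zeta_2-\frac{64}3\zeta_2\zeta_3-\frac{1555}{18}\right]\delta(1-x).\end{aligned}\tag{21}$$

The other function is $M_O=M_F-M_V$, with $M_F$ from Ref. [7].

Define the charge sums over massless quarks and leptons,

$$E_k=\sum_{\rm quarks}e_f^k,\qquad\Sigma_k=N_cE_k+\sum_{\rm leptons}e_f^k.$$

Let $(n_h,T_h,C_h)$ be $(N_c,T_R,C_F)$ for a heavy quark and $(1,0,0)$ for a heavy lepton. Expanding Eq. (7) gives $M_q^{(0,1)}=M_q^{(1,1)}=0$ and

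$$\begin{aligned}M_q^{(0,2)}&=e_q^2n_he_h^2\,M_2,\\M_q^{(2,1)}&=C_FT_h\left(e_q^2M_O+e_h^2M_V\right),\\M_q^{(1,2)}&=e_q^2n_he_h^2\left(C_FM_O+C_hM_V\right),\\M_q^{(0,3)}&=e_q^2n_he_h^2\left(e_q^2M_O+e_h^2M_V+\Sigma_2M_l+n_he_h^2M_h\right).\end{aligned}\tag{22}$$

Together with Eq. (3) for quark thresholds, these are the complete single-mass matching conditions through three loops.

### 3.2 Splitting functions

Equations (4) and (14) give

$$\gamma_V(N)=-37+48\zeta_3+\left(\frac{220}3-64\zeta_3\right)S_1-16S_2,\tag{23}$$

which is the moment of

$$P_V(x)=\left(64\zeta_3-\frac{220}3-16\ln x\right)\frac x{(1-x)_+}+\left(48\zeta_3-16\zeta_2-37\right)\delta(1-x).\tag{24}$$

With $\gamma_O=\gamma_{Ff}-\gamma_V$, the expansion of Eq. (6) is

$$\begin{aligned}\gamma_q^{(0,1)}&=e_q^2\gamma_F,\qquad\gamma_q^{(1,1)}=2C_Fe_q^2\gamma_{FF},\qquad\gamma_q^{(0,2)}=e_q^4\gamma_{FF}+e_q^2\Sigma_2\gamma_f,\\\gamma_q^{(2,1)}&=C_Fe_q^2\left(3C_F\gamma_{FFF}+C_A\gamma_{FA}+T_f\gamma_O\right)+C_FT_RE_2\gamma_V,\\\gamma_q^{(1,2)}&=C_Fe_q^2\left(3e_q^2\gamma_{FFF}+\Sigma_2\gamma_O+N_cE_2\gamma_V\right),\\\gamma_q^{(0,3)}&=e_q^6\gamma_{FFF}+e_q^4\Sigma_2\gamma_O+e_q^2\left(\Sigma_2^2\gamma_{ff}+\Sigma_4\gamma_V\right).\end{aligned}\tag{25}$$

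The first line also follows from the abelianization rules of Ref. [8]. The other three lines require the separation in Eq. (14).

### 3.3 Correctness of the moments

We compare with published results that were not used in the derivation.

The coefficient of $-4S_1$ in Eq. (23) is $16\zeta_3-\frac{55}3$. This is the known $C_FT_f$ coefficient in the three-loop cusp anomalous dimension, normalized to its one-loop value [16].

Equation (14) also applies to the scalar current, which has $\gamma_F=3$ and $\gamma_f=-\frac{10}3$. It gives $\gamma_V=48\zeta_3-45$, in agreement with the mass anomalous dimension for several fermion representations [10].

Finally, subtracting Eqs. (20) and (23) from the three-loop transversity moments in Eqs. (37), (38), (47) and (48) of Ref. [6] gives the following values.

| | $N=1$ | $N=2$ |
|---|---|---|
| $\gamma_V$ | $\frac{61}3-16\zeta_3$ | $53-48\zeta_3$ |
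| $\gamma_O$ | $-\frac{281}9$ | $-23$ |
| $M_V$ | $\frac{2707}{54}-\frac{278}9\zeta_3+24\zeta_4-\frac{16}3B_4$ | $\frac{2299}{18}-\frac{310}3\zeta_3+72\zeta_4-16B_4$ |
| $M_O$ | $\frac{6901}{162}$ | $\frac{1369}{54}$ |

All the transcendental constants cancel in $\gamma_O$ and $M_O$, although we did not impose this. At $N=3$ and $N=4$, Eq. (20) gives the $\zeta_3$ coefficients $-\frac{1354}9$ and $-\frac{556}3$, which are again those of Ref. [6].

These comparisons test the $\zeta_3$ term in Eq. (16) and the transcendental part of $\kappa$. The rational part of $\kappa$ rests on Ref. [13].

### 3.4 Solving the DGLAP equation

Equation (1) is a scalar equation for each $N$. Between thresholds, its exact solution is

$$h_q(N,Q)=\exp\Big[\sum_{1\le j+k\le3}\gamma_q^{(j,k)}(N)\,I_{jk}\Big]h_q(N,Q_0),\qquad I_{jk}=\int_{\ln Q_0^2}^{\ln Q^2}a_s^ja_e^k\,d\ln\mu^2.\tag{26}$$

The nine integrals $I_{jk}$ are independent of $N$ and of the flavor. They require only the coupled running of $a_s$ and $a_e$, which is known to three loops [17]. At each threshold one multiplies by $M_q$, or divides by it when evolving downward.

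In $x$ space the products become convolutions. Either method of Ref. [4] can thus be used, with flavor-dependent kernels and one further convolution per threshold.

For the tensor charge $\delta q=h_q^-(1)$, the QCD coefficients are [18]

$$\gamma_{FF}=\tfrac{19}2,\qquad\gamma_{FFF}=64\zeta_3-\tfrac{365}6,\qquad\gamma_{FA}=\tfrac{6823}{36}-112\zeta_3.$$

For $N_c=3$, Eq. (25) then gives

$$\gamma_q^{(2,1)}(1)=e_q^2\left(\frac{1301}3-\frac{320}3\zeta_3-\frac{562}{27}N_f\right)+\left(\frac{122}9-\frac{32}3\zeta_3\right)E_2.\tag{27}$$

Isospin symmetry would make $\delta u$ in the proton equal to $\delta d$ in the neutron. Since $e_u^2-e_d^2=\frac13$, their ratio instead evolves as

$$\frac d{d\ln\mu^2}\ln\frac{\delta u^p}{\delta d^n}=-\frac{a_e}3\left[1-\frac{76}3a_s-\left(\frac{1301}3-\frac{320}3\zeta_3-\frac{562}{27}N_f\right)a_s^2\right]+O(a_e^2,\,a_ea_s^3).\tag{28}$$

## 4 Discussion

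### 4.1 Discrepancy between the evolution methods

Sha and Ma found differences of order 1% between their two methods, and attributed them to the choice of $\alpha_s$ and to the numerical Mellin inversion [4]. A third source is the familiar difference between exact and truncated solutions [19].

At NLO, write $\gamma=a\gamma_0+a^2\gamma_1$ and $da/d\ln\mu^2=-\beta_0a^2(1+ba)$. Set $\rho=(\gamma_1-b\gamma_0)/\beta_0$. If the coupling runs from $a_1$ to $a_2$, the evolution factor in Eq. (26) is

$$\left(\frac{a_2}{a_1}\right)^{-\gamma_0/\beta_0}\left(\frac{1+ba_1}{1+ba_2}\right)^{\rho/b}.$$

This is the solution of the equation integrated by the $x$-space method. The moment formula of Ref. [4] replaces the second factor by $1+\rho(a_1-a_2)$.

For $N=1$, $N_f=4$, $a_1=0.021$ and $a_2=0.012$, the two factors differ by about 0.3%, however accurate the inversion. This exceeds the QED corrections. A comparison of codes at the level of those corrections should therefore use Eq. (26).

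### 4.2 Size and accuracy

The QED corrections are small in absolute terms. Since $a_e\approx6\times10^{-4}$, Eq. (28) changes the ratio of tensor charges by less than $10^{-3}$ between 4 and 200 GeV$^2$.

Within these corrections, the new terms are substantial. For $\alpha_s=0.3$ and $N_f=4$, the bracket in Eq. (28) is $1$, $0.40$ and $0.27$ at one, two and three loops.

At a quark threshold, the three-loop term is the leading QED effect. For $\delta u$ at the charm threshold, with the same couplings, $a_s^2a_eM_u^{(2,1)}\approx9\times10^{-6}$. The two-loop term is only $a_e^2M_u^{(0,2)}\approx-4\times10^{-7}$.

Our results hold at leading twist, without weak interactions, and with fermions decoupled one at a time. As in QCD, a strict logarithmic counting pairs three-loop matching with four-loop splitting functions, which we have not computed. We have not implemented the formulas in code.

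### 4.3 Conclusion

We have extended the evolution of transversity, including quark and lepton thresholds, to three loops in QCD⊗QED. Beyond the published QCD results, only two new functions are needed, and Eqs. (20) and (23) give them in closed form. The identities behind them, Eqs. (14), (16) and (19), do not depend on the Dirac structure of the operator. They therefore also separate the corresponding terms for the unpolarized and helicity non-singlet distributions.

## References

[1] W. Vogelsang, Phys. Rev. D 57 (1998) 1886; A. Hayashigaki, Y. Kanazawa, Y. Koike, Phys. Rev. D 56 (1997) 7350; S. Kumano, M. Miyama, Phys. Rev. D 56 (1997) R2504.

[2] M. Hirai, S. Kumano, M. Miyama, Comput. Phys. Commun. 111 (1998) 150.

[3] V. Bertone, arXiv:1708.00911.

[4] C. M. Sha, B. Ma, arXiv:2409.00221.

[5] J. Blümlein, P. Marquard, C. Schneider, K. Schönwald, arXiv:2107.06267. See also V. N. Velizhanin, arXiv:1203.1022, and Y. J. Zhu, arXiv:2603.04039.

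[6] J. Blümlein, S. Klein, B. Tödtli, arXiv:0909.1547.

[7] J. Ablinger et al., arXiv:1406.4654.

[8] D. de Florian, G. F. R. Sborlini, G. Rodrigo, arXiv:1512.00612 and arXiv:1606.02887; D. de Florian, L. Palma Conte, arXiv:2305.14144.

[9] A. H. Ajjath, P. Mukherjee, V. Ravindran, arXiv:1912.13386.

[10] S. P. Martin, arXiv:hep-ph/0608026; K. G. Chetyrkin, M. F. Zoller, arXiv:1704.04209.

[11] L. Chen, H.-Y. Han, Z. Li, M. Niggetiedt, arXiv:2602.10973.

[12] A. Palanques-Mestre, P. Pascual, Commun. Math. Phys. 95 (1984) 277; J. A. Gracey, Nucl. Phys. B 667 (2003) 242.

[13] A. G. Grozin, A. V. Smirnov, V. A. Smirnov, arXiv:hep-ph/0609280.

[14] T. van Ritbergen, A. N. Schellekens, J. A. M. Vermaseren, arXiv:hep-ph/9802376.

[15] D. J. Broadhurst, N. Gray, K. Schilcher, Z. Phys. C 52 (1991) 111; D. J. Broadhurst, A. L. Kataev, O. V. Tarasov, Phys. Lett. B 298 (1993) 445.

[16] S. Moch, J. A. M. Vermaseren, A. Vogt, arXiv:hep-ph/0403192.

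[17] G. Billis, F. J. Tackmann, J. Talbert, arXiv:1907.02971.

[18] J. A. Gracey, Phys. Lett. B 488 (2000) 175.

[19] A. Vogt, arXiv:hep-ph/0408244.
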